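# Living with Rough Times: Bounded-Memory Measurements in Conservative Parallel Simulations

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A conservative parallel simulation of a lattice system keeps a positive utilization as the number $N$ of processors grows, but its simulated time horizon roughens. The roughness has been taken to imply that collecting global averages requires diverging memory on every processor. Known remedies smooth the horizon with a global window or long-range links. We prove that any scheme in which processors hold their data until the slowest one catches up needs memory at least of order $\ln N$, and we break this barrier. In dimension $d\ge2$, a pipelined summation along lattice links retains a fraction $1-\varepsilon$ of the bare utilization with at most $O(\ln(1/\varepsilon))$ words per processor, for every $N$ and at all times. On a ring there is a sharp critical utilization. Below it constant memory suffices. Above it every protocol that moves and adds partial sums needs order $\ln N$ words.

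## INTRODUCTION

A simulation is useful only if one can measure something in it. In a parallel discrete-event simulation (PDES) this is a real difficulty, because each processing element (PE) has its own simulated time, while a global observable combines data from one common simulated time. In the conservative approach [1,2], a PE executes its next event only when no neighbor has an earlier one pending. Some PEs therefore run far ahead of others.

Korniss, Novotny, Rikvold, Guclu and Toroczkai [3], following Ref. [4], treated the local times as a growing surface. Simulations and coarse graining led them to Kardar-Parisi-Zhang (KPZ) roughening, from which they drew two conclusions. The utilization, or fraction of working PEs, has a positive limit. The memory per PE needed for measurements diverges with the width of the horizon. They asked for a scheme on regular lattices in which both parts scale, without global synchronization or a window.

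Later work concentrated on reducing the width. A moving window above the global minimum was studied in Ref. [5]. Random long-range links, which turn the lattice into a small world, give a finite width according to simulations and coarse-grained theory [6,7]. Even then the extreme fluctuations grow like $\ln N$ [8].

Here we change how the data are stored and leave the roughness alone. We prove three results.

1. If data wait for the slowest PE, a memory cap of $o(\ln N)$ forces the utilization to zero, whatever extra links are added (Proposition 1).
2. For $d\ge2$, a cap independent of $N$ suffices when data are summed on their way through the lattice. The loss of utilization is exponentially small in the cap. Without a cap, the horizon is exactly the bare one, and the buffer occupancy has an exponential tail uniformly in $N$ (Theorem 1).
3. On a ring, the memory needed changes from constant to logarithmic at a critical utilization that we identify exactly (Theorem 2).

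The second result answers the question of Ref. [3] and removes its inference from diverging width to diverging memory. None of the proofs assumes KPZ scaling.

The engineering ingredients are standard. Reduction networks have long been used in PDES [9], and our tree layout is a version of the H-tree [10]. Path representations have been used to show that large queueing networks with finite buffers keep a positive throughput [11,12]. The new points are the comparison with the unconstrained scheme, uniformly in $N$, and the sharp threshold on the ring. Our main probabilistic tool is a martingale of Aldous [13], recently applied to ballistic deposition by Sudijono [14].

We first define the model. We then express the horizon through weighted paths and derive the scalability results from that representation.

## THE CONSERVATIVE APPROACH WITH MEASUREMENTS

Consider a periodic $d$-dimensional lattice of side $L\ge3$, with one site on each of $N=L^d$ PEs. We write $|i-j|$ for graph distance and $\langle\cdot\rangle$ for expectation. Positive constants $c,C$ may change from line to line and never depend on $L$.

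Events occur at each site according to independent unit-rate Poisson processes in simulated time. A *chain* is a sequence of events with increasing times whose consecutive sites are equal or adjacent. Its *length* is its number of events. A *schedule* assigns to each event $e$ a positive integer parallel step $t(e)$, strictly increasing along chains.

Let $H(s)$ be the last step used by an event of time at most $s$. The utilization is

$$u=\liminf_{s\to\infty}s/H(s).$$

This is the rate of progress of the slowest PE. It is also the long-run fraction of working PEs, since events have unit rate and neighboring local times differ by at most one gap between events.

In the *bare* scheme of Ref. [3], every local minimum of the horizon advances. Then $t(e)$ is the length of the longest chain ending at $e$. This is the path representation of ballistic deposition; compare Ref. [15]. By the subadditive ergodic theorem, $s/H(s)$ converges almost surely to a constant $u_L\le1$, and

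$$u_L\ge\frac{\ln2}{4d}.\tag{1}$$

To see this, note that no event can be inserted into a longest chain. Its first event is the first at its site. Each later move, of which there are $2d+1$ kinds, requires a specified one of two clocks to ring first. For a move that stays put, use the site and a fixed neighbor. With the waiting time $w$ discounted by $e^{-4dw}$, each kind has weight $1/(4d+2)$, for a total of $1/2$. Thus $\Pr(H(s)\ge n)\le Ne^{4ds}2^{1-n}$, which gives (1).

Measurements are taken at simulated times $S,2S,\dots$. The *sample* $(i,k)$ is the value at time $kS$ of a quantity that changes only at the events of site $i$. The task is to output, for each index $k$, the sum of all $N$ samples. This includes the magnetization. It also includes the energy, if each site records the accumulated energy change caused by its own events.

A *protocol* is a schedule together with a way of handling samples under the following rules.

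* PE $i$ copies its samples in order. It copies $(i,k)$ at the end of a step $b_i(k)$. This is no earlier than the step of its last event up to time $kS$, and strictly earlier than the step of its next event.
* A *word* holds a sum of samples with a common index. Words with the same index can be added when they are on the same PE. They are not split or otherwise encoded.
* A word needs at least $\kappa$ steps to cross a lattice link, where $\kappa\ge1$ is a fixed integer. A word containing all $N$ samples leaves the machine.

The *memory* $M$ is the largest number of words ever held by one PE. A word in transit is counted at an end of its link. As in Ref. [3], local communication runs alongside the updates. We assume $S\ge2\kappa$. Denser samples can be packed $\lceil2\kappa/S\rceil$ to a word, at the price of a constant factor in memory.

Before constructing a protocol, we show why controlling the horizon cannot give bounded memory. A schedule *respects a window* $\Delta\ge1$ if an event of time $s$ is executed only after all events earlier than $s-\Delta$. The rule of Ref. [5] has this property. So does any scheme that keeps each sample until the slowest PE has passed it and has room for $M$ samples, with $\Delta=(M+1)S$.

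**Proposition 1.** *If a schedule respects a window $\Delta=o(\ln N)$, then $u\to0$ as $N\to\infty$.*

*Proof.* Let $I_p=(2p\Delta,(2p+1)\Delta]$. All events in $I_p$ are executed before any event in $I_{p+1}$, and events at one site take distinct steps. The law of large numbers gives

$$u\le\frac{2\Delta}{\langle\max_{i\le N}Y_i\rangle},$$

where the $Y_i$ are independent Poisson variables of mean $\Delta$. For any fixed $a$ and $n=\lceil a\Delta\rceil$, we have $\Pr(Y_i\ge n)\ge e^{-\Delta}(\Delta/n)^n=N^{-o(1)}$. Hence the maximum is at least $a\Delta$ with probability tending to one. Since $a$ is arbitrary, $u\to0$. ∎

Reference [5] extrapolated its data in $1/L$ to a positive limit at fixed $\Delta$. For one site per PE the true limit is zero. Our bound decays only like $\ln\ln N/\ln N$, which suggests why this is hard to see numerically.

## EVOLUTION OF THE TIME HORIZON WITH FINITE QUEUES

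A *collecting tree* is a rooted tree whose leaves are the PEs. Every internal node is hosted by a PE, and the two ends of every edge lie on equal or adjacent PEs. Each leaf has a first-in, first-out queue of capacity $B\ge2$. Each internal node has a queue of capacity two.

An internal node starts work on index $k$ when it has finished index $k-1$, all its children have word $k$ ready, and it has a free slot. It fetches and adds those words in $\kappa$ steps. A PE whose leaf queue is too full to save its samples must idle.

Write $w^+$ for the parent of $w$, and $F_w(k)$ for the step at which $w$ finishes index $k$. For a leaf put $F_i=b_i$. The complete dynamics is

$$
\begin{aligned}
b_i(k)&=\max\{b_i(k-1),\ t(\text{last event at } i\text{ up to }kS),\ F_{i^+}(k-B)\},\\
F_w(k)&=\kappa+\max\{F_w(k-1),\ F_{w'}(k)\text{ for children }w',\ F_{w^+}(k-2)\},\\
t(i,s)&=1+\max\{t(e)\text{ for earlier }e\text{ at }i\text{ or a neighbor},\ b_i(k)\text{ for }kS<s\}.
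\end{aligned}\tag{2}
$$

Here $b_i(0)=0$. Terms involving a missing event, the parent of the root, or an internal node at index $\le0$ are omitted. The root outputs each sum as it finishes it.

All these rules are local. There is no deadlock, because the dependencies are ordered by simulated time and, within one index, from children to parents.

Regard (2) as a directed graph on events, additions and samples, with respective weights $1$, $\kappa$ and $0$. Then $b_j(K)$ is the weight of a heaviest path from a sample of index zero to $(j,K)$. Also

$$H(KS)\le\max_j b_j(K).$$

Such a path consists of two kinds of pieces.

A *route* from $z=(i,k)$ to $z'=(j,k')$ passes only through events and samples. Its events form a chain with times in $(kS,k'S]$, beginning at site $i$ and ending at site $j$. The chain may be empty if $i=j$. Let $m(z,z')$ be the greatest length of such a chain, or $-\infty$ if there is none. These chains can be concatenated, so $m$ is superadditive. When it is finite, $m\ge|i-j|$. In every protocol, whether or not it uses a tree,

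$$b_j(k')\ge b_i(k)+m(z,z').\tag{3}$$

An *excursion* leads from $(i,k)$ to $(j,k+n)$ through additions only. Suppose it moves $U$ times toward the root, $D$ times away from the root, and $R$ times to the next index at the same node. By (2),

$$n=R+2(D-1)+B\ge R+2D.$$

Its weight is $\kappa(U+D+R-1)$, and $|i-j|\le U+D$. With $g=U-D=\operatorname{depth}(i)-\operatorname{depth}(j)$, we obtain

$$n\ge B,\qquad\text{weight}\le\kappa(n+g),\qquad|i-j|\le n+g.\tag{4}$$

Thus the queues can pass a delay from one PE to another only by skipping a long stretch of simulated time.

To bound routes on the ring we need one more constant. Consider the same Poisson events on the infinite line. A chain *issues from* the origin if its first site is within distance one of it. Its *score* is its length plus $\kappa$ times the position of its last site. Let $T(y)$ be the first time at which such a chain has score at least $y$. Restarting from the end of that chain shows that $\langle T(y)\rangle$ is subadditive. We can therefore define

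$$u_*=\lim_{y\to\infty}\frac{\langle T(y)\rangle}{y}=\inf_{y\ge1}\frac{\langle T(y)\rangle}{y}.\tag{5}$$

One may think of $u_*$ as the rate of progress of a horizon tilted by $\kappa$ parallel steps per site.

Counting sequences of sites gives

$$\Pr(\text{a chain of length }n\text{ issues from the origin by time }s)\le(3s)^n/n!.\tag{6}$$

The score is at most $1+\kappa$ times the length, so $u_*>0$. Accepting every event at the current site or its right neighbor increases the score at mean rate $\kappa+2$. Hence

$$u_*\le1/(\kappa+2).\tag{7}$$

**Lemma 1.** *Fix $\lambda>0$ and an integer $y\ge0$. Consider chains that begin at a given site and lie in a given time interval of length $s$.*

*(a) On the torus, the probability that one has length at least $y$ is at most $e^{\lambda s}(1+\lambda)^{-u_Ly}$.*

*(b) On the ring, the probability that one has length plus $\kappa$ times end-to-end distance at least $y$ is at most $2e^{\lambda s}(1+\lambda)^{-u_*y}$.*

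*Proof.* The first part of the argument follows Refs. [13,14]. Start a profile $h$ equal to zero at the given site and $-\infty$ elsewhere. An event at $x$ replaces $h_x$ by

$$1+\max_{|x'-x|\le1}h_{x'}\quad\text{in (a)},\qquad1+\max\{h_x,\ h_{x-1}+\kappa,\ h_{x+1}-\kappa\}\quad\text{in (b)}.$$

Call the resulting profile $h^x$. The update preserves order, and $h^x\ge h$. In (b) the profile records length plus $\kappa$ times net rightward displacement. The factor two will account for the mirror image.

Let $T$ be the first time that $\max h\ge y$, and let $\varphi(h)$ be its mean from the profile $h$. This mean is finite and nonincreasing in $h$. Before $T$, the numbers $\delta_x=\varphi(h)-\varphi(h^x)$ are nonnegative. Conditioning on the first event gives $\sum_x\delta_x=1$. By convexity,

$$\sum_x\big[(1+\lambda)^{\delta_x}-1\big]\le\lambda.$$

Therefore $e^{-\lambda s}(1+\lambda)^{-\varphi(h(s))}$, stopped at $T$, is a bounded supermartingale. It follows that

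$$\Pr(T\le s)\le e^{\lambda s}(1+\lambda)^{-\langle T\rangle}.$$

In (a), $\langle T\rangle$ is subadditive in $y$. The bare scheme satisfies $H(T)\ge y$, so $\liminf T/y\ge u_L$ almost surely. Fatou's lemma and subadditivity give $\langle T\rangle\ge u_Ly$.

In (b), couple the ring to the same process on the line. At each moment, drive ring site $x$ by the clock of a site congruent to $x$ modulo $L$ at which the updated value would be largest. The choice is predictable, so the ring clocks are independent Poisson processes. The maximum over each residue class then always dominates the corresponding ring value. Hence the ring reaches $y$ no sooner than the line, and $\langle T\rangle\ge u_*y$ by (5). ∎

The next lemma sums over all possible ways of alternating routes and excursions.

**Lemma 2.** *For $z=(i,k)$ and $z'=(j,k')$ with $k\le k'$, let $\Phi(z,z')$ and $\Psi(z,z')$ be nonnegative and depend only on the events in $(kS,k'S]$. Suppose that for every $z$,*

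$$\sum_{z'}\langle\Phi(z,z')\rangle\le a,\qquad\sum_{z'}\langle\Psi(z,z')\rangle\le\frac1{2a}.$$

*Then one almost surely finite random variable $Z$ bounds all products*

$$\Phi(z_0,z_1)\Psi(z_1,z_2)\Phi(z_2,z_3)\cdots\Phi(z_{2p},z_{2p+1})$$

*in which $p\ge0$ and $z_0$ has index zero.*

*Proof.* Let $Z$ be the sum of all these products. The factors in each product depend on disjoint time intervals, so they are independent. Thus $\langle Z\rangle\le Na\sum_{p\ge0}2^{-p}<\infty$. ∎

## SCALABILITY OF THE MEASUREMENTS

**Theorem 1.** *For every $d\ge1$ and $L\ge3$ there is a collecting tree whose internal nodes occupy at most $C$ words per PE if $d\ge2$, and at most $C\ln L$ words if $d=1$. It has the following properties for every $B\ge2$, with $C$ depending only on $d$.*

*(a) With leaf capacity $B$, almost surely*

$$u\ge\big(1-Ce^{-B/(10d+20)}\big)\,u_L.$$

*(b) With no cap on the leaf queues, the schedule is exactly the bare one. For every $j$ and $k$, the probability that sample $(j,k)$ finds $B$ or more earlier samples in its queue is at most $Ce^{-B/5}$.*

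In particular, for $d\ge2$, utilization $(1-\varepsilon)u_L$ is attained with $M=O(\ln(1/\varepsilon))$ for all $N$. Each PE hosts boundedly many nodes, so its additional work and communication per step are also bounded.

*Proof.* We first build a tree with all leaves at the same depth.

Suppose $L=2^P$, with coordinates in $\{0,\dots,L-1\}$. A block of level $p$ is a dyadic cube of side $2^p$. For $p\ge1$, its center is its lowest corner plus $2^{p-1}(1,\dots,1)$. Blocks of level zero are the leaves and are their own centers.

Put a node at the center of each block. Join it to the node of its parent block by a lattice path that corrects one coordinate at a time, with a new node at every intermediate site. For $p\ge1$, every coordinate changes by exactly $2^{p-1}$, so all paths of level $p$ have the same length. Pad the paths of level zero to $d$ edges by adding nodes on the same PE. All leaves now have equal depth.

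A path stays inside its parent block, so a PE meets at most $2^d$ paths of each level. This gives $O(\ln L)$ nodes per PE in every dimension.

For $d\ge2$, at any site on a path of level $p\ge1$, some coordinate is not being corrected. That coordinate is an odd multiple of $2^{p-1}$ or of $2^p$. A number is an odd multiple of at most one power of two, so a PE meets at most $2d$ such levels. It therefore hosts boundedly many nodes.

For $2^{P-1}<L<2^P$, map each coordinate by $x\mapsto\lfloor xL/2^P\rfloor$. This map is onto, at most two-to-one, and does not increase distances. Keep one leaf at each PE. Delete the other leaves and all nodes left with no retained leaf below them. The depths remain equal, and the load grows by at most a factor $2^d$.

For this tree $g=0$ in (4). Call a pair $z=(i,k)$, $z'=(j,k+n)$ with $|i-j|\le n$ *bad* if $m(z,z')<\kappa n$.

Fix a sequence of $\kappa n+1$ sites from $i$ to $j$, with consecutive sites equal or adjacent. Taking the first available event at each produces a chain in a sum of $\kappa n+1$ independent exponential times. Since $S\ge2\kappa\ge2$, the Poisson lower-tail bound gives

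$$\Pr(\text{bad})\le\Pr\big(\mathrm{Poisson}(nS)\le nS/2\big)\le e^{-nS/8}\le e^{-n/4}.$$

With either member of the pair fixed, the expected number of bad pairs with $n\ge B$ is therefore at most

$$\sum_{n\ge B}(2n+1)^de^{-n/4}\le Ce^{-B/5}.\tag{8}$$

For (b), delete the term $F_{i^+}(k-B)$ from (2). Copying then never delays an event, so the schedule is the bare one. Sample $(j,k)$ finds at least $B$ earlier samples only if

$$F_{j^+}(k-B)>b_j(k).$$

Unfold the second line of (2) until it reaches a sample $(i,k-n)$. Together with a final move to $(j,k)$, this gives a path of the kind bounded in (4). Hence $n\ge B$, $|i-j|\le n$, and

$$F_{j^+}(k-B)\le b_i(k-n)+\kappa n.$$

Comparing with (3) shows that the pair $(i,k-n),(j,k)$ is bad. The claim follows from (8).

For (a), take $0<\varepsilon<1/3$ and put

$$\mu=\varepsilon+\varepsilon^2,\qquad\theta=(1-\varepsilon)u_L\ln(1+\varepsilon).$$

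For a pair whose indices differ by $n$, let

$$\Phi=e^{\theta m(z,z')-\mu nS},\qquad\Psi=\mathbf 1\{n\ge B\text{ and the pair is bad}\}.$$

A route of length $y$ has at most $(2y+1)^d$ possible end sites. Lemma 1(a) with $\lambda=\varepsilon$, followed by (1), gives

$$\sum_{z'}\langle\Phi\rangle\le\sum_{n\ge0}e^{-\varepsilon^2nS}\sum_{y\ge0}(2y+1)^d(1+\varepsilon)^{-\varepsilon u_Ly}\le C\varepsilon^{-2d-4}.$$

By (8), Lemma 2 applies when $\varepsilon=C'e^{-B/(10d+20)}$ with $C'$ large enough. If this value is at least $1/3$, assertion (a) is vacuous once $C\ge3C'$.

Take a heaviest path to $(j,K)$. Replace every excursion whose endpoints are not bad by a longest chain between those endpoints. By (4), this does not reduce the weight. After adjacent routes are merged, the path alternates between routes and bad excursions.

Each remaining excursion satisfies $\theta\cdot\text{weight}-\mu nS\le0$, because $\theta\le\mu$ and $\kappa\le S$. The corresponding alternating product is therefore at least $e^{\theta b_j(K)-\mu KS}$. Lemma 2 yields

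$$H(KS)\le\frac{\mu KS+\ln Z}{\theta}\qquad\text{for all }K.$$

Thus $u\ge\theta/\mu\ge(1-3\varepsilon)u_L$. ∎

The proof also shows where the data of a rough horizon are kept. A block that runs ahead stores its block sums along the path to its parent. That path has length proportional to the side of the block, so its storage grows linearly with scale. For $d\ge2$, all these paths fit into the lattice with bounded overlap.

## SCALING ON THE RING

For $d=1$, Theorem 1 uses order $\ln L$ words per PE. Whether this is necessary depends on the utilization demanded.

**Theorem 2.** *Consider the ring, and let $u_*$ be given by (5).*

*(a) For every $u_0<u_*$, there are protocols with $u\ge u_0$ almost surely and memory bounded independently of $L$.*

*(b) For every $u_0>u_*$, there is $c>0$ such that, for all large $L$, almost surely every protocol with $u\ge u_0$ has $M\ge c\ln L$. This holds even if the protocol knows all event times in advance.*

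Consequently, for $u_*<u_0<\inf_Lu_L$, the least possible memory has exact order $\ln L$. By (1) and (7), this range is nonempty whenever $\kappa\ge4$, since then $u_*\le1/6<(\ln2)/4$.

*Proof of (a).* Place one internal node on each PE, with the root at site $0$. Its children are the local leaf and the nodes on adjacent PEs farther from $0$. Break a tie at the antipode arbitrarily. Leaf $x$ has depth $|x-0|+1$, and $M\le B+2$.

Consider a path of weight $W$ ending at index $K$. Write $r$ for the end-to-end distance of any of its pieces. A route changes the distance from $0$ by at most $r$, while an excursion lowers it by $g$. Telescoping gives

$$\sum_{\rm exc}g\le\sum_{\rm routes}r+L.$$

For $0<\varepsilon<1$, (4) now implies

$$
\begin{aligned}
W+\varepsilon\sum_{\rm exc}r&\le\sum_{\rm routes}m+(\kappa+\varepsilon)\sum_{\rm exc}(n+g)\\
&\le(1+\varepsilon)\sum_{\rm routes}(m+\kappa r)+(\kappa+1)\Big(\sum_{\rm exc}n+L\Big).
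\end{aligned}\tag{9}
$$

Put $\mu=\varepsilon+\varepsilon^2$ and define $\theta$ by $(1+\varepsilon)\theta=(1-\varepsilon)u_*\ln(1+\varepsilon)$. Let

$$\Phi=e^{(1+\varepsilon)\theta(m+\kappa r)-\mu nS},\qquad\Psi=\mathbf 1\{n\ge B\}\,e^{\theta(\kappa+1)n-\mu nS-\varepsilon\theta r}.$$

Lemma 1(b) gives

$$\sum_{z'}\langle\Phi\rangle\le2\sum_{n\ge0}e^{-\varepsilon^2nS}\sum_{y\ge0}(2y+1)(1+\varepsilon)^{-\varepsilon u_*y}<\infty.$$

By (7), $\theta(\kappa+1)\le\varepsilon$, while $\mu S\ge2\varepsilon$. Hence

$$\sum_{z'}\Psi\le\sum_{n\ge B}e^{-\varepsilon n}\sum_{x\in\mathbb Z}e^{-\varepsilon\theta|x|}.$$

Neither bound depends on $L$, and the second tends to zero as $B\to\infty$. Lemma 2 therefore applies for some $B$ independent of $L$. With (9) it gives

$$\theta W\le\mu KS+\theta(\kappa+1)L+\ln Z.$$

So $u\ge\theta/\mu\ge(1-4\varepsilon)u_*$, and we take $\varepsilon$ small. ∎

*Proof of (b).* Put $v_*=1/u_*$ and $\eta=v_*-1/u_0>0$. We show that a fast protocol must often have a horizon flatter than the slope $\kappa$ at which words travel. We then show that summing along such a horizon is costly.

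*Step 1: long routes exist everywhere.* Choose a fixed $y$ with

$$\frac{y}{\langle T(y)\rangle+1}>v_*-\frac\eta4.$$

On the line, define a *stage* as follows. Wait until $T(y)$ and select a chain of score at least $y$ by a fixed rule. If this rule has negative mean displacement, use its mirror image instead, which only increases the mean score. Then append the next event at the right neighbor of the last site.

Let $s_1,m_1,X_1$ be the duration, length and displacement of a stage. They have all moments, by (6) and because $s_1$ is dominated by a sum of $y+1$ exponentials. Moreover,

$$\langle X_1\rangle\ge1,\qquad\langle m_1+\kappa X_1\rangle>(v_*-\eta/4)\langle s_1\rangle.$$

Successive stages are independent and identically distributed.

For a small fixed $\delta>0$, set

$$J=\lceil L^{2/3}\rceil,\qquad r=\lfloor J\langle X_1\rangle\rfloor,\qquad q=\lceil J(\langle s_1\rangle+4\delta)/S\rceil.$$

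Starting from a site $x$, wait for an event there, run $J$ stages, and then walk to $x+r$ one event at a time. By the fourth-moment bound, the three sums over stages are within $\delta J$ of their means except with probability $O(J^{-2})$. The first wait and the final walk then take at most $3\delta J$ time, except with exponentially small probability.

For small $\delta$ and large $L$, the resulting chain lasts at most $qS$ and has length at least

$$m_0=(v_*-\eta/2)qS-\kappa r.$$

By (6), the probability that the construction explores as far as $L/3$ is also $O(J^{-2})$. The estimate therefore holds on the ring as well.

Call $k$ *regular* if $m((x\pm r,k),(x,k+q))\ge m_0$ for every $x$ and both signs. An index fails to be regular with probability $O(LJ^{-2})=O(L^{-1/3})$. By the ergodic theorem, regular indices almost surely have density $1-O(L^{-1/3})$. This event does not depend on the protocol.

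*Step 2: the horizon is often flat.* Let $\bar b(k)$ be the spatial mean of $b_x(k)$, and define the mean absolute slope

$$\sigma(k)=\frac1{2rL}\sum_x|b_{x+r}(k)-b_{x-r}(k)|.$$

For regular $k$, (3) gives $b_x(k+q)\ge m_0+\max\{b_{x-r}(k),b_{x+r}(k)\}$. Averaging over $x$,

$$\bar b(k+q)-\bar b(k)\ge(v_*-\eta/2)qS-r\,[\kappa-\sigma(k)].\tag{10}$$

Every sample is copied before the next event at its site, so

$$\max_xb_x(K)\le H(KS+o(K))\le(1+o(1))KS/u_0.\tag{11}$$

The left side of (10) is nonnegative for all $k$. By telescoping and (11), its long-run average is at most $(v_*-\eta)qS$. Markov's inequality shows that it is at most $(v_*-3\eta/4)qS$ on a set of indices of lower density at least $\eta/(4v_*)$.

For large $L$, the regular indices in this set have lower density at least $\eta/(8v_*)$. For each of them, (10) gives $r[\kappa-\sigma(k)]\ge\eta qS/4$. Both $q$ and $r$ are of order $L^{2/3}$, so

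$$\sigma(k)\le\kappa-2\gamma\tag{12}$$

for a constant $\gamma\in(0,\kappa/2]$ independent of $L$.

*Step 3: many samples cannot catch up with one another.* Fix $k$ satisfying (12) and omit it from the notation. Let $P=\lfloor L/(4r)\rfloor$. By averaging over the starting point, there is a progression $x_p=x_0+2rp$, $0\le p\le P$, along which $b$ has total variation at most $2rP(\kappa-2\gamma)$. It spans at most half the ring.

Call a point $i$ of the progression *low* if $b_i\le b_j+(\kappa-\gamma)|i-j|$ for every $j$ in the progression. We count the other points by the rising-sun argument.

Take the leftmost point $i$ whose condition is violated by some $j$ on its right. Cover $[i,j)$ and repeat among the points from $j$ onward. The intervals are disjoint. On each, $b$ falls by more than $2r(\kappa-\gamma)$ per point covered. Violations on the left are bounded in the same way by the total rise of $b$.

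Thus at most $P(\kappa-2\gamma)/(\kappa-\gamma)$ points are not low. The set $G$ of low points satisfies

$$|G|\ge\gamma P/\kappa,\qquad|b_i-b_j|\le(\kappa-\gamma)|i-j|\quad\text{for }i,j\in G.\tag{13}$$

*Step 4: these samples occupy many words.* Let $i\in G$. At the end of step $b_i+t$, consider the word containing sample $i$, and let $x$ be the last PE it has reached. Then $\kappa|x-i|\le t$. If it also contains sample $j\in G$, then $\kappa|x-j|\le b_i+t-b_j$.

Adding these inequalities and using (13) gives $|i-j|\le2t/\gamma$. The points of $G$ are at least $2r$ apart, so the word contains at most $1+2t/(\gamma r)$ samples from $G$. In particular, it cannot leave the machine while $t<t_0=\gamma r(|G|-1)/2$.

Charge each stored word one unit per step, shared equally among the samples of $G$ that it contains. The total charge for this index is at least

$$|G|\int_0^{t_0}\frac{dt}{1+2t/(\gamma r)}=\frac{\gamma r}{2}\,|G|\ln|G|\ge cL\ln L,$$

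since $rP$ is of order $L$ and $P$ is of order $L^{1/3}$. It is incurred by step $\max_xb_x(k)+\kappa L$.

A positive fraction of the first $K$ indices incur this charge, and different indices use different words. By (11), all of it is incurred within $(1+o(1))KS/u_0$ steps as $K\to\infty$. The machine holds at most $ML$ words in each step. Hence $M\ge c\ln L$. ∎

The argument bounds even the memory averaged over PEs and time. The logarithm in Step 4 is related to those known for tree layouts with leaves on a boundary [16] and for rectilinear Steiner arborescences [17]. Steps 1–3 extend the cost to every horizon that a fast protocol could choose.

## SUMMARY AND OUTLOOK

A rough time horizon does not force diverging memory. In two or more dimensions, both parts of a conservative simulation scale on the original lattice. Memory, work and communication per PE are bounded, and the utilization is arbitrarily close to its bare value. On the ring, constant memory is possible below $u_*$ and impossible above it. The obstruction there comes from the finite speed at which data travel.

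Earlier approaches identified scalable measurement with a narrow horizon. That is the common feature of the random-neighbor model of Greenberg, Shenker and Stolyar [18], the moving window [5], and small-world synchronization [6,7]. Smoothing can bound the typical buffer. Proposition 1 shows that it cannot bound the largest one as long as samples wait for the slowest PE. Theorem 1 gives a hard bound and needs no additional links.

Several questions remain. Theorem 2 locates the threshold for every $\kappa$, but we have proved that it lies strictly below the bare utilization only for $\kappa\ge4$. The KPZ nonlinearity suggests the same for $\kappa\le3$, since a tilted horizon should advance more slowly. We have not determined the memory needed exactly at $u_*$, or whether protocols that encode several sums together can beat the lower bound. Finally, our proofs treat one site per PE, and the best dependence on block size for larger subsystems is open.
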